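# Sorting the servers: a short proof of the fluid limit for large fork-join queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schol, Vlasiou and Zwart proved a fluid limit for the longest queue in an $N$-server fork-join system with nearly deterministic arrivals and services. We give a short, self-contained proof of their full theorem. The only results we quote are Chebyshev's inequality and Doob's maximal inequality. The idea is to sort the servers by initial queue length and to control the slowest of the first $k$ servers simultaneously for all $k$ and all time intervals. This also gives a fluid approximation for arbitrary initial queue lengths.

## 1. Introduction

### 1.1 The model and the known theorem

Fix $\alpha,\beta>0$ and let $N$ be large. In time slot $j$, each of the $N$ queues receives the same number $X(j)$ of tasks, and server $i$ can complete $Y_i(j)$ tasks, where

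$$X(j)\sim\mathrm{Bernoulli}\Big(1-\frac\alpha N-\frac\beta{N^2}\Big),\qquad Y_i(j)\sim\mathrm{Bernoulli}\Big(1-\frac\alpha N\Big).$$

These variables are mutually independent. As is implicit in [1], they are also independent of the nonnegative initial vector $(Q_i(0))_{i\le N}$. The queue lengths follow Lindley's recursion

$$Q_i(j)=\max\{Q_i(j-1)+X(j)-Y_i(j),\,0\}.$$

Write $L=\log N$ and $\log_N k=(\log k)/L$. Put

$$n(t)=\lfloor tN^3L\rfloor,\qquad \bar Q_N(t)=\frac1{NL}\max_{i\le N}Q_i(n(t)),$$

and

$$\varphi(t)=\max_{0\le s\le t}\big(\sqrt{2\alpha s}-\beta s\big)=\begin{cases}\sqrt{2\alpha t}-\beta t,&t<\alpha/(2\beta^2),\\ \alpha/(2\beta),&t\ge\alpha/(2\beta^2).\end{cases}$$

Throughout, $T>0$ is arbitrary and fixed. Limits are taken as $N\to\infty$ unless stated otherwise.

**Theorem 1** (Schol, Vlasiou and Zwart [1, Theorem 2.1]). *Let $Q_i(0)=\lfloor r_NU_i\rfloor$, where $r_N>0$ and the $U_i$ are independent copies of a random variable $U\ge0$. Suppose that $\bar Q_N(0)\to q_0\in[0,\infty)$ in probability. Put $\Lambda(y)=-\log\mathbb P(U>y)$ and assume one of the following.*

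*(a) $U$ is bounded. In this case set $g(t)=q_0+\sqrt{2\alpha t}$.*

*(b) $U$ is unbounded, and $h(v)=\lim_{y\to\infty}\Lambda(vy)/\Lambda(y)$ exists for all $v\in[0,1]$. In this case set*

$$g(t)=\sup\big\{\sqrt{2\alpha t}\,u+q_0v:\ u,v\in[0,1],\ u^2+h(v)\le1\big\}.$$

*Then*

$$\sup_{0\le t\le T}\big|\bar Q_N(t)-\max\{\varphi(t),\,g(t)-\beta t\}\big|\xrightarrow{\mathbb P}0 .$$

In case (b), [1] also assumes that $U$ is continuous, and remarks that removing this assumption would make the proofs more cumbersome. We do not need it.

The proof in [1] is the only one I know of. It uses thirteen lemmas, spread over its Section 4 and three appendices. Its ingredients include the non-uniform Berry–Esseen inequality, Pickands' theorem on moments of extremes, expansions of Cramér–Lundberg exponents, a tightness criterion, and an extension of results on limit sets of random samples. Later papers treat the steady state [2, 3] or heavy-tailed service times [4], rather than this theorem.

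### 1.2 What is new

We give an elementary proof of Theorem 1 that uses none of these ingredients. It passes through the following statement, which makes no assumption on the distribution of the initial vector.

**Theorem 2.** *Let $x_1\ge\dots\ge x_N$ be the numbers $Q_i(0)/(NL)$ arranged in decreasing order, and put*

$$G_N(t)=\max_{1\le k\le N}\Big\{x_k+\sqrt{2\alpha t\log_Nk}\Big\}.$$

*Then*

$$\sup_{0\le t\le T}\big|\bar Q_N(t)-\max\{\varphi(t),\,G_N(t)-\beta t\}\big|\xrightarrow{\mathbb P}0 .$$

Here the initial queue lengths may be deterministic, mutually dependent or differently distributed, and $\bar Q_N(0)$ need not converge. To my knowledge, Theorem 2 is new. We prove it in Sections 2 and 3. Theorem 1 follows in Section 4 by counting the initial queues above each level.

**Credit for the ingredients.** Unrolling Lindley's recursion and separating arrivals from services is done as in [1]. Lemma 1 is a classical moderate deviation estimate, which we prove by Cramér's change of measure (see [5]). Such estimates are applied to maxima of independent random walks in [6, 7], and exponential changes of measure are applied to stationary fork-join queues in [3]. Weighting the $k$-th ranked term by $\sqrt{\log k}$ is familiar from maxima of Gaussian variables with unequal variances (see [8]). Counting by levels is familiar from Derrida's generalized random energy model [9].

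## 2. The slowest of the first $k$ servers

Let $p=\alpha/N$. The centered and scaled number of missed services at server $i$ is

$$W_i(t)=\frac1{NL}\sum_{j=1}^{n(t)}\big(1-Y_i(j)-p\big).$$

The processes $W_i$ are i.i.d. random walks with mean zero. Write $W_i(s,t)=W_i(t)-W_i(s)$.

**Lemma 1.** *Fix $0\le s<t$ and $z>0$, and put $\sigma^2=\alpha(t-s)$. Then each of the probabilities*

$$\mathbb P\big(W_1(s,t)>z\big)\qquad\text{and}\qquad\mathbb P\Big(\sup_{s\le\tau\le t}|W_1(s,\tau)|>z\Big)$$

*equals $N^{-z^2/(2\sigma^2)+o(1)}$.*

*Proof.* It suffices to bound the second probability from above and the first from below. We have

$$Z:=W_1(s,t)=\frac{B-mp}{NL},$$

where $B\sim\mathrm{Bin}(m,p)$ and $m=n(t)-n(s)$. Note that $mp\sim\sigma^2N^2L$.

For a Bernoulli$(p)$ variable $\xi$ and $|\lambda|\le1$, Taylor's formula gives

$$\mathbb Ee^{\lambda(\xi-p)}=1+\tfrac12p(1-p)\lambda^2+O(p|\lambda|^3).$$

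Take $\lambda=\theta/N$ and raise to the power $m$. For each fixed real $\theta$, this yields

$$\mathbb E\,N^{\theta Z}=N^{\sigma^2\theta^2/2+o(1)}.\tag{1}$$

*Upper bound.* Apply Doob's inequality to the two submartingales $\tau\mapsto N^{\pm\theta W_1(s,\tau)}$, with $\theta=z/\sigma^2$. By (1), the second probability is at most

$$2N^{-\theta z+\sigma^2\theta^2/2+o(1)}=N^{-z^2/(2\sigma^2)+o(1)}.$$

*Lower bound.* Fix $\varepsilon>0$, put $\theta=(z+\varepsilon)/\sigma^2$, and define $d\tilde{\mathbb P}=N^{\theta Z}\,d\mathbb P/\mathbb EN^{\theta Z}$. Under $\tilde{\mathbb P}$, the variable $B$ is $\mathrm{Bin}(m,\tilde p)$, where

$$\tilde p=\frac{pe^{\theta/N}}{1-p+pe^{\theta/N}},\qquad\text{so that}\qquad\tilde p-p\sim\frac{p\theta}N .$$

Hence under $\tilde{\mathbb P}$ the mean of $Z$ tends to $\sigma^2\theta=z+\varepsilon$, and its variance is at most $m\tilde p/(NL)^2=O(1/L)$. By Chebyshev's inequality, the event $F=\{z<Z<z+2\varepsilon\}$ has $\tilde{\mathbb P}(F)\to1$. Therefore

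$$\mathbb P(Z>z)\ge\mathbb P(F)=\mathbb E\big[N^{\theta Z}\big]\,\tilde{\mathbb E}\big[N^{-\theta Z}\mathbf 1_F\big]\ge N^{\sigma^2\theta^2/2-\theta(z+2\varepsilon)+o(1)}.$$

As $\varepsilon\downarrow0$, the constant in the exponent tends to $-z^2/(2\sigma^2)$. ∎

For $0\le c\le1$ and $0\le s\le t\le T$, define

$$M(c,s,t)=\max_{1\le i\le N^c}W_i(s,t),\qquad \mu(c,s,t)=\sqrt{2\alpha c(t-s)}.$$

**Lemma 2.** $\displaystyle\Delta_N:=\sup_{c,s,t}|M(c,s,t)-\mu(c,s,t)|\xrightarrow{\mathbb P}0.$

*Proof.* First fix $(c,s,t)$. We show that $M\to\mu$ in probability. This is trivial if $s=t$, and it follows directly from Lemma 1 if $c=0$.

Otherwise $\mu>0$. Let $z>0$, $k=\lfloor N^c\rfloor$ and $\pi=\mathbb P(W_1(s,t)>z)$. Independence and Lemma 1 give

$$1-k\pi\le\mathbb P(M\le z)=(1-\pi)^k\le e^{-k\pi},\qquad k\pi=N^{c(1-z^2/\mu^2)+o(1)}.$$

So $\mathbb P(M\le z)$ tends to $0$ for $z<\mu$ and to $1$ for $z>\mu$, as required.

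For uniformity, fix $\delta>0$ with $1/\delta$ an integer. Let $\tau'$ denote $\tau$ rounded down to a multiple of $\delta$. On a time interval of length $\delta$, Lemma 1 with $z=2\sqrt{\alpha\delta}$ gives the probability $N^{-2+o(1)}$. A union bound over the $N$ servers and finitely many intervals shows that, with probability tending to one,

$$|W_i(\tau)-W_i(\tau')|\le2\sqrt{\alpha\delta}\qquad\text{for all }i\le N\text{ and }\tau\le T.$$

Let $c_-$ and $c_+$ denote $c$ rounded down and up to multiples of $\delta$. Since $M$ is nondecreasing in $c$, on this event we have, for all $(c,s,t)$,

$$M(c_-,s',t')-4\sqrt{\alpha\delta}\le M(c,s,t)\le M(c_+,s',t')+4\sqrt{\alpha\delta}.$$

Also $|c_\pm(t'-s')-c(t-s)|\le(T+1)\delta$, so

$$|\mu(c_\pm,s',t')-\mu(c,s,t)|\le\sqrt{2\alpha(T+1)\delta}.$$

There are only finitely many triples $(c_\pm,s',t')$, and $M\to\mu$ in probability at each of them. Hence

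$$\Delta_N\le4\sqrt{\alpha\delta}+\sqrt{2\alpha(T+1)\delta}+o_{\mathbb P}(1).$$

Since $\delta$ can be taken arbitrarily small, the lemma follows. ∎

## 3. Proof of Theorem 2

Relabel the servers so that $Q_i(0)/(NL)=x_i$, breaking ties by the original labels. The relabelling depends only on the initial vector, which is independent of the i.i.d. processes $W_i$. Their joint law is therefore unchanged, and Lemma 2 still applies.

The purpose of sorting is the identity

$$\max_{i\le N}\{x_i+W_i(t)\}=\max_{k\le N}\Big\{x_k+\max_{i\le k}W_i(t)\Big\}.\tag{2}$$

For "$\le$", take $k=i$. For "$\ge$", use $x_k\le x_i$ when $i\le k$. The inner maximum on the right is $M(\log_Nk,0,t)$.

The arrivals enter through

$$D(t)=\frac1{NL}\sum_{j=1}^{n(t)}\big(X(j)-1+p\big).$$

We have $\mathbb ED(t)=-\beta n(t)/(N^3L)\to-\beta t$ uniformly in $t$, and $\operatorname{Var}D(T)=O(1/L)$. Doob's inequality for the submartingale $(D-\mathbb ED)^2$ gives

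$$\eta_N:=\sup_{t\le T}|D(t)+\beta t|\xrightarrow{\mathbb P}0.$$

The scaled net input to queue $i$ is $D+W_i$. Unrolling Lindley's recursion and taking the maximum over $i$ gives

$$\bar Q_N(t)=\max\Big\{\sup_{0\le s\le t}\big[D(t)-D(s)+M(1,s,t)\big],\ \ D(t)+\max_{i\le N}\{x_i+W_i(t)\}\Big\}.\tag{3}$$

For every $t\le T$, the first entry of this maximum is within $\Delta_N+2\eta_N$ of

$$\sup_{0\le s\le t}\big[\sqrt{2\alpha(t-s)}-\beta(t-s)\big]=\varphi(t).$$

By (2), the second entry is within $\Delta_N+\eta_N$ of $G_N(t)-\beta t$. The supremum in Theorem 2 is thus at most $\Delta_N+2\eta_N$, which tends to zero in probability. ∎

## 4. Proof of Theorem 1

In case (a), define $h\equiv0$. In both cases $h:[0,1]\to[0,1]$ is then nondecreasing, $h(0)=0$, and

$$g(t)=\sup_{0\le v\le1}\Big\{q_0v+\sqrt{2\alpha t\,(1-h(v))}\Big\}.\tag{4}$$

By Theorem 2, it suffices to show that $\sup_{t\le T}|G_N(t)-g(t)|\to0$ in probability.

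If $q_0=0$, then $g(t)=\sqrt{2\alpha t}\le G_N(t)\le\sqrt{2\alpha t}+x_1$. Since $x_1\to0$ in probability, we are done.

Now assume $q_0>0$, and put $b_N=q_0NL/r_N$. Dropping the integer parts in $Q_i(0)$ changes each $x_k$, and hence $G_N$, by at most $1/(NL)$. We may therefore take $(x_k)$ to be the decreasing rearrangement of $(q_0U_i/b_N)_{i\le N}$. The hypothesis on $\bar Q_N(0)$ becomes

$$\max_{i\le N}U_i/b_N\xrightarrow{\mathbb P}1.\tag{5}$$

For $v>0$, let

$$K(v)=\#\{i\le N:U_i>vb_N\}=\#\{k:x_k>q_0v\}.$$

**Lemma 3.** *If $h$ is continuous at $v\in(0,1)$, then $\mathbb P(K(v)\ge1)\to1$ and $\log_NK(v)\to1-h(v)$ in probability.*

*Proof.* For $w>0$, the variable $K(w)$ is binomial with mean $\kappa(w)=Ne^{-\Lambda(wb_N)}$. By (5), the probability $\mathbb P(K(w)=0)=(1-\kappa(w)/N)^N$ tends to $0$ for $w<1$ and to $1$ for $w>1$. This proves the first assertion and shows that

$$\kappa(w)\to\infty\quad(w<1),\qquad\kappa(w)\to0\quad(w>1).\tag{6}$$

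Since $\operatorname{Var}K(v)\le\kappa(v)$, Chebyshev's inequality gives $K(v)/\kappa(v)\to1$ in probability. It remains to prove that $\Lambda(vb_N)/L\to h(v)$.

The maximum $\max_{i\le N}U_i$ converges to the right endpoint $u^*\le\infty$ of the distribution of $U$. So (5) forces $u^*>0$ and $b_N\to u^*$.

In case (a), $vb_N\to vu^*<u^*$. Hence $\Lambda(vb_N)$ stays bounded, and $\Lambda(vb_N)/L\to0=h(v)$.

In case (b), $b_N\to\infty$. Fix $w\in(v,1)$. By (6), we have $\Lambda(wb_N)\le L\le\Lambda(b_N/w)$ for large $N$, and therefore

$$\frac{\Lambda(vb_N)}{\Lambda(b_N/w)}\le\frac{\Lambda(vb_N)}L\le\frac{\Lambda(vb_N)}{\Lambda(wb_N)}.$$

The outer terms tend to $h(vw)$ and $h(v/w)$. Let $w\uparrow1$. ∎

To finish, fix $\varepsilon\in(0,1)$. Since $h$ is monotone, we can choose levels $0=v_0<v_1<\dots<v_J=1$ with gaps at most $\varepsilon$ such that $h$ is continuous at $v_1,\dots,v_{J-1}$. Put $K_0=N$, $K_J=0$, and $K_j=K(v_j)$ for $0<j<J$.

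With probability tending to one, $K_{J-1}\ge1$ and $x_1\le q_0(1+\varepsilon)$. On this event the function

$$H_N(t)=\max_{0\le j<J}\Big\{q_0v_j+\sqrt{2\alpha t\log_NK_j}\Big\}$$

satisfies

$$H_N\le G_N\le H_N+2q_0\varepsilon.$$

For the first inequality, take $k=K_j$ in the definition of $G_N$. For the second, each $k$ satisfies $K_{j+1}<k\le K_j$ for some $j<J$, and then $x_k\le q_0(v_j+2\varepsilon)$.

By Lemma 3 and $h(0)=0$, the function $H_N$ converges in probability, uniformly on $[0,T]$, to

$$H(t)=\max_{0\le j<J}\Big\{q_0v_j+\sqrt{2\alpha t\,(1-h(v_j))}\Big\}.$$

By (4) and the monotonicity of $h$, we have $H\le g\le H+q_0\varepsilon$. Thus

$$\sup_{t\le T}|G_N(t)-g(t)|\le2q_0\varepsilon+o_{\mathbb P}(1).$$

Since $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

## 5. Remarks

**Comparison with the original proof.** The table shows what replaces each part of the argument in [1].

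| Task | In [1] | Here |
|---|---|---|
| Tail of one service process | Non-uniform Berry–Esseen inequality | Changing the parameter of a binomial law (Lemma 1) |
| Uniformity in time | $5/2$-moments of maxima, Pickands' theorem, increment bounds for the reflected process, tightness criterion | One union bound (Lemma 2) |
| Times $t\ge\alpha/(2\beta^2)$ | Auxiliary random walks and expansions of Cramér–Lundberg exponents | No separate argument |
| Combining initial lengths with service fluctuations | Gaussian replacement, then a convolution estimate in case (a) and a limit-set lemma in case (b) | Identity (2) and a binomial count (Lemma 3) |

The Cramér–Lundberg bounds of [1] also yield a separate steady-state proposition, which is not part of Theorem 1 and is not treated here.

**Other initial conditions.** The representation (3) holds pathwise. Adding arbitrary $V_i\ge0$ to the initial queue lengths therefore changes $\bar Q_N$ by at most $\max_iV_i/(NL)$. This covers the variant in [1] that allows dependent perturbations with $\max_iV_i=o_{\mathbb P}(NL)$.

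Theorem 2 also covers initial conditions outside the scope of Theorem 1. For example, suppose that $\lfloor N^c\rfloor$ queues start with $\lfloor xNL\rfloor$ tasks and the rest start empty, where $c\in[0,1]$ and $x>0$. Then the fluid limit holds with

$$g(t)=\max\{x+\sqrt{2\alpha ct},\ \sqrt{2\alpha t}\}.$$
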